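\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title[]{A short proof of the Robin eigenvalue asymptotics\\ on domains with peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Laplacian with an attractive Robin parameter $\alpha$ on a bounded domain with an outward peak of order $p\in(1,2)$. Kova\v r\'\i k and Pankrashkin proved that its eigenvalues, divided by $\alpha^{2/(2-p)}$, converge as $\alpha\to+\infty$ to those of a Schr\"odinger operator on the half-line. We give a short proof, which averages over the cross-sections of the peak and needs no spectral analysis on them. The same argument counts the eigenvalues below $-E$ in the whole range $\alpha^2\ll E\ll\alpha^{2/(2-p)}$.
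\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain and let $\alpha>0$. The Robin Laplacian $Q^\Omega_\alpha$ is the self-adjoint operator in $L^2(\Omega)$ whose quadratic form is
\[
\int_\Omega|\nabla u|^2\,dx-\alpha\int_{\partial\Omega}u^2\,d\sigma,\qquad u\in H^1(\Omega),
\]
with $\sigma$ the surface measure. The behaviour of its eigenvalues for large $\alpha$ depends on the regularity of the boundary; see \cite{BFK} for a survey. On a Lipschitz domain the lowest eigenvalue is of order $-\alpha^2$. It is asymptotic to $-\alpha^2$ if the boundary is $C^1$ \cite{LZ}, and corners can change the coefficient \cite{BP,LP}.

Levitin and Parnovski \cite{LP} observed that an outward peak changes the power of $\alpha$, and Kova\v r\'\i k and Pankrashkin \cite{KP} found the leading term of every eigenvalue. Our purpose is to give a simpler proof of their theorem, under their hypotheses. We fix
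\[
p\in(1,2),\qquad m>0,\qquad n:=N-1,\qquad \nu:=\frac{2}{2-p}>2,
\]
and write points of $\R^N$ as $x=(x_1,x')\in\R\times\R^n$.

\begin{assumption}\label{ass}
There are numbers $0<h<\ell<\ell_0$ and a positive function $\mu\in C^1\big((-\ell_0,\ell_0)^n\big)$ with $\mu(0)=m$ such that
\[
\Omega\cap(-\ell,\ell)^N=\big\{x:\ 0<x_1<\ell,\ |x'|<\mu(x')\,x_1^p\big\}
\]
and $\Omega\setminus[-h,h]^N$ is a Lipschitz domain.
\end{assumption}

For a lower semibounded self-adjoint operator $H$, let $E_1(H)\le E_2(H)\le\dots$ be its eigenvalues below the essential spectrum, repeated according to multiplicity. Let $\cN(H,E)$ be the rank of its spectral projection for $(-\infty,E)$. The limiting operator is $A_1$, where for $\lambda>0$ we write $A_\lambda$ for the Friedrichs extension in $L^2(0,\infty)$ of
\[
-\frac{d^2}{ds^2}+\frac{(np-1)^2-1}{4s^2}-\frac{n}{\lambda s^p}\qquad\text{on } C_0^\infty(0,\infty).
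\]
The substitution $s\mapsto\lambda^{1/(2-p)}s$ shows that $A_\lambda$ is unitarily equivalent to $\lambda^{-\nu}A_1$. The negative spectrum of $A_1$ is discrete and infinite (this is standard, and it also follows from Lemma~\ref{lem-weyl} below). The main result of \cite{KP} is the following.

\begin{theorem}\label{thm1}
Under Assumption~\ref{ass}, for every $j\in\N$,
\[
E_j(Q^\Omega_\alpha)=\Big(\frac\alpha m\Big)^{\frac2{2-p}}E_j(A_1)+o\big(\alpha^{\frac2{2-p}}\big),\qquad\alpha\to+\infty .
\]
\end{theorem}

Our proof also gives the second result of \cite{KP}, on the counting function, in a wider range and with a corrected constant. Put $I_p:=\int_0^1\sqrt{s^{-p}-1}\,ds$.

\begin{theorem}\label{thm2}
Under Assumption~\ref{ass}, let $E=E(\alpha)$ satisfy $E/\alpha^2\to+\infty$ and $E/\alpha^\nu\to0$ as $\alpha\to+\infty$. Then
\[
\cN(Q^\Omega_\alpha,-E)\sim\frac{I_p}{\pi}\Big(\frac{n\alpha}m\Big)^{\frac1p}E^{\frac{p-2}{2p}}.
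\]
In particular, for every $B>0$,
\begin{equation}\label{eq-B}
\cN(Q^\Omega_\alpha,-B\alpha^{p+1})\sim\frac{I_p}{\pi}\,B^{\frac{p-2}{2p}}\Big(\frac nm\Big)^{\frac1p}\alpha^{\frac{p-1}2}.
\end{equation}
\end{theorem}

\begin{rem}
The arXiv version of \cite{KP} from March 2018 states \eqref{eq-B} for some $B>0$, and with $\frac1{2\pi}$ in place of $\frac1\pi$. A factor $2$ is missing there from the one-dimensional Weyl formula, so we prove that formula in Lemma~\ref{lem-weyl} instead of quoting it. As a check, take $p=1$ and $n=2$ in the definition of $A_1$. The result is the radial hydrogen operator, with eigenvalues $-j^{-2}$, so $\cN(A_1,-\eps)\sim\eps^{-1/2}$. Since $I_1=\pi/2$, this agrees with the formula of Lemma~\ref{lem-weyl}.
\end{rem}

\begin{rem}
The proof in \cite{KP} projects a function, on each cross-section of the peak, onto the ground state of a transverse Robin Laplacian. This ground state varies along the peak. Its derivative is estimated by means of Bessel functions, the resulting coupling terms are bounded, and a chain of truncated model operators leads back to $\Omega$. The closest later work is by Pankrashkin, Sk and Vogel \cite{PSV}. Following \cite{PV}, they replace the Bessel functions by perturbation theory and keep the overall scheme. For exact power peaks with Lipschitz cross-sections they also obtain the remainder $O(\alpha^{\nu-(p-1)})$, which we do not pursue. See \cite{V} for non-isotropic peaks.

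We use the mean value over the cross-section instead. The point is that replacing $u$ by its mean in the boundary integral costs only $C\|u\|_{L^2}\|u\|_{H^1}$, however thin the peak becomes. This is the size of the whole boundary integral on a Lipschitz domain, so it is negligible at energies far below $-\alpha^2$. We can then compare $Q^\Omega_\alpha$ directly with $A_\lambda$, and one computation gives both the upper and the lower bound. No transverse eigenfunctions, perturbation theory or intermediate operators are needed.
\end{rem}

\begin{rem}
The tools are classical. Transverse averaging and extension by constants, combined with the min-max principle, are the standard approach to Neumann problems on thin domains \cite{KZ,RS,EP}. Our Corollary~\ref{cor-main} is a comparison in the spirit of \cite[Lemma~2.1]{EP}. Poincar\'e inequalities on cross-sections and Hardy inequalities along the axis are familiar from the study of traces on peaks \cite{MP,NT}. For $p=2$, the weighted one-dimensional operator used below appears in \cite[Section~2.1]{NPT}.
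\end{rem}

\section{\bf Scheme of proof}

All functions are real-valued. The letter $C$ denotes constants which may change from line to line. They never depend on $\alpha$, on $E$ or on the function being estimated.

\subsection{The Lipschitz part of the boundary}
For a bounded Lipschitz domain $\Omega'$ we have, by \cite[Theorem~1.5.1.10]{G},
\[
\int_{\partial\Omega'}u^2\,d\sigma\le C\int_{\Omega'}\big(\eta|\nabla u|^2+\eta^{-1}u^2\big)dx,
\qquad u\in H^1(\Omega'),\quad 0<\eta\le1 .
\]
Our domain $\Omega$ is Lipschitz near each boundary point other than the origin. Outside $[-h,h]^N$ this is assumed, and in $(-\ell,\ell)^N$ the domain is the epigraph $x_1>(|x'|/\mu(x'))^{1/p}$ of a function which is $C^1$ for $x'\ne0$. For fixed $\delta>0$ the compact set $\partial\Omega\setminus(-\delta,\delta)^N$ is therefore covered by the boundaries of finitely many Lipschitz subdomains of $\Omega$. Choosing $\eta=\|u\|_{L^2(\Omega)}/\|u\|_{H^1(\Omega)}$ we get
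\begin{equation}\label{eq-lip}
\int_{\partial\Omega\setminus(-\delta,\delta)^N}u^2\,d\sigma\le C_\delta\,\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)},\qquad u\in H^1(\Omega).
\end{equation}

\subsection{The quadratic forms}
Let $\B$ be the open unit ball of $\R^n$, and put
\[
k:=np>1,\qquad d\rho:=m^n|\B|\,s^k\,ds,\qquad V(s):=\frac{n}{ms^p}.
\]
Thus the density of $\rho$ is the volume of an $n$-dimensional ball of radius $ms^p$, and $V(s)$ is the surface-to-volume ratio of that ball. Let $\cH$ be the Hilbert space of all $f\in H^1_{\rm loc}(0,\infty)$ with $f,f'\in L^2(d\rho)$; no condition is imposed at $0$. We use the same letters for three forms on $H^1(\Omega)$ and for their counterparts on $\cH$:
\begin{align*}
M(u)&:=\int_\Omega u^2\,dx, & D(u)&:=\int_\Omega|\nabla u|^2\,dx, & P(u)&:=\int_{\partial\Omega}u^2\,d\sigma,\\
M(f)&:=\int_0^\infty f^2\,d\rho, & D(f)&:=\int_0^\infty (f')^2\,d\rho, & P(f)&:=\int_0^\infty Vf^2\,d\rho .
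\end{align*}

\begin{lemma}\label{lem-form}
For every $\eps>0$ one has $P\le\eps D+C_\eps M$ on $\cH$. For $\alpha>0$ the form $D-\alpha P$ with domain $\cH$ is closed and semibounded in $L^2(d\rho)$, and its operator is unitarily equivalent to $A_{m/\alpha}$.
\end{lemma}

\subsection{Comparison with the half-line}
The following statement, which does not involve $\alpha$, is the core of the proof.

\begin{prop}\label{prop-main}
For every $\theta>1$ there are a constant $C$ and linear maps
\[
T_1:\cH\to H^1(\Omega),\qquad T_2:H^1(\Omega)\to\cH
\]
such that, for $T\in\{T_1,T_2\}$ and all $w$ in the domain of $T$,
\begin{align}
M(Tw)&\le\theta M(w),\label{eq-M}\\
D(Tw)&\le\theta D(w)+CM(w),\label{eq-D}\\
P(w)&\le\theta P(Tw)+C\sqrt{M(w)\big(M(w)+D(w)\big)}.\label{eq-P}
\end{align}
\end{prop}

Through $T_2$, the bound $P\le\eps D+C_\eps M$ carries over to $H^1(\Omega)$. This confirms the known fact that the form defining $Q^\Omega_\alpha$ is closed and semibounded.

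For a quadratic form $q$ on a vector space $Y$, let its index $\ind_Yq$ be the supremum of the dimensions of the subspaces on which $q$ is negative definite. By the min-max principle, Lemma~\ref{lem-form} and scaling,
\begin{equation}\label{eq-ind}
\begin{aligned}
\ind_{H^1(\Omega)}(D-\alpha P+EM)&=\cN(Q^\Omega_\alpha,-E),\\
\ind_{\cH}(D-\alpha P+EM)&=\cN\big(A_1,-(m/\alpha)^\nu E\big).
\end{aligned}
\end{equation}

\begin{cor}\label{cor-main}
For every $\theta>1$ there is $K>0$ such that, for all $\alpha\ge1$ and $E\ge K\alpha^2$,
\begin{equation}\label{eq-main}
\cN\big(A_1,-\theta\,(m/\alpha)^\nu E\big)\le\cN(Q^\Omega_\alpha,-E)\le\cN\big(A_1,-\theta^{-1}(m/\alpha)^\nu E\big).
\end{equation}
\end{cor}

\begin{proof}
Let $T$ be either map of Proposition~\ref{prop-main} and let $0<\beta\le\alpha$. By Young's inequality, $\beta$ times the last term of \eqref{eq-P} is at most $(1-\theta^{-1})D(w)+C_1\alpha^2M(w)$. Using \eqref{eq-P}, \eqref{eq-D} and \eqref{eq-M} in this order, we obtain
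\begin{align*}
(D-\beta P+EM)(w)&\ge\theta^{-1}D(w)-\theta\beta P(Tw)+(E-C_1\alpha^2)M(w)\\
&\ge\theta^{-2}D(Tw)-\theta\beta P(Tw)+(E-C_2\alpha^2)M(w)\\
&\ge\theta^{-2}\,(D-\theta^3\beta P+EM)(Tw).
\end{align*}
The last step requires $E-C_2\alpha^2\ge\theta^{-1}E$, which holds with $K:=C_2/(1-\theta^{-1})$.

If $D-\beta P+EM$ is negative definite on a subspace, it follows that $T$ is injective there and that $D-\theta^3\beta P+EM$ is negative definite on the image. So the index of the first form is at most that of the second. Take $(T,\beta)=(T_1,\theta^{-3}\alpha)$ and then $(T,\beta)=(T_2,\alpha)$. By \eqref{eq-ind} we get the two inequalities \eqref{eq-main} with $\theta^{3\nu}$ in place of $\theta$. This suffices, as $\theta>1$ is arbitrary.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Fix $\theta>1$ and put $\gamma:=(\alpha/m)^\nu|E_j(A_1)|$. Since $\nu>2$, for large $\alpha$ we may use \eqref{eq-main} with $E=\theta\gamma$ and with $E=\theta^{-2}\gamma$. This gives
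\[
\cN(Q^\Omega_\alpha,-\theta\gamma)\le\cN\big(A_1,E_j(A_1)\big)<j\le\cN\big(A_1,\theta^{-1}E_j(A_1)\big)\le\cN(Q^\Omega_\alpha,-\theta^{-2}\gamma).
\]
Hence $-\theta\gamma\le E_j(Q^\Omega_\alpha)<-\theta^{-2}\gamma$ for large $\alpha$. As $\theta>1$ is arbitrary, $E_j(Q^\Omega_\alpha)/\gamma\to-1$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm2}.

\begin{lemma}\label{lem-weyl}
As $\eps\to0^+$ one has $\cN(A_1,-\eps)\sim\pi^{-1}I_p\,n^{\frac1p}\,\eps^{\frac{p-2}{2p}}$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
For each $\theta>1$ the bounds \eqref{eq-main} apply when $\alpha$ is large, and $(m/\alpha)^\nu E\to0$. Apply Lemma~\ref{lem-weyl} to both outer terms, and then let $\theta\to1$. The choice $E=B\alpha^{p+1}$ is allowed because $2<p+1<\nu$.
\end{proof}

\subsection{Outline of the paper}
Section~\ref{sec-aux} contains the proofs of Lemmas~\ref{lem-form} and~\ref{lem-weyl}, together with an inequality on the ball. The maps $T_1$ and $T_2$ are constructed in Section~\ref{sec-main}.

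\section{\bf Auxiliary estimates}\label{sec-aux}

\subsection{The one-dimensional operator}
Both arguments in this subsection are standard.

\begin{proof}[\bf Proof of Lemma~\ref{lem-form}]
Cutting off at infinity shows that the functions vanishing for large $s$ are dense in $\cH$. For such a function $f$ and for $r>0$, integration by parts gives
\[
(k-1)\int_r^\infty f^2s^{k-2}\,ds=-r^{k-1}f(r)^2-2\int_r^\infty ff's^{k-1}\,ds .
\]
Drop the boundary term, apply the Cauchy--Schwarz inequality and let $r\to0$. The result is Hardy's inequality
\begin{equation}\label{eq-hardy}
\int_0^\infty s^{-2}f^2\,d\rho\le\frac{4}{(k-1)^2}\,D(f),
\end{equation}
which extends to all of $\cH$ by density. Since $p<2$, we have $V\le\eps s^{-2}+C_\eps$ for every $\eps>0$, and the bound on $P$ follows. So $D-\alpha P$ is semibounded and closed, with form norm equivalent to the norm of $\cH$.

Let $\zeta$ be smooth, with $\zeta=0$ on $(0,1)$ and $\zeta=1$ on $(2,\infty)$. The derivative of $s\mapsto\zeta(s/r)$ is supported in $[r,2r]$ and bounded by $C/s$. By \eqref{eq-hardy} and dominated convergence, $\zeta(\cdot/r)f\to f$ in $\cH$ as $r\to0$. Mollification then shows that $C_0^\infty(0,\infty)$ is a form core.

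The unitary map $f\mapsto g:=(m^n|\B|s^k)^{1/2}f$ from $L^2(d\rho)$ to $L^2(0,\infty)$ preserves this core. On it,
\[
(D-\alpha P)(f)=\int_0^\infty\Big[\Big(g'-\frac{k}{2s}\,g\Big)^2-\alpha Vg^2\Big]ds
=\int_0^\infty\Big[(g')^2+\Big(\frac{k^2-2k}{4s^2}-\alpha V\Big)g^2\Big]ds,
\]
which is the form of $A_{m/\alpha}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem-weyl}]
Put $W(s):=ns^{-p}-\eps$ and $\kappa:=\sqrt{\max(W,0)}$. The function $\kappa$ is non-increasing, and
\[
F:=\int_0^\infty\kappa\,ds=I_p\,n^{\frac1p}\,\eps^{\frac{p-2}{2p}}.
\]
By Lemma~\ref{lem-form}, $\cN(A_1,-\eps)$ is the index on $\cH$ of $\int_0^\infty\big((f')^2-Wf^2\big)s^k\,ds$.

Fix $\theta>1$ and $s_0>0$ with $ns_0^{2-p}\le(k-1)^2/4$. Let $s_i:=\theta^is_0$, and let $L$ be the first integer with $W(s_L)\le0$, so that $L=O(|\log\eps|)$. Imposing the conditions $f(s_0)=\dots=f(s_L)=0$ lowers the index by at most $L+1$ and splits the form into a direct sum. The summand on $(0,s_0)$ is non-negative by \eqref{eq-hardy}. So is the summand on $(s_L,\infty)$, where $W\le0$.

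On $(s_{i-1},s_i)$ the weight $s^k$ varies by the factor $\theta^k$. For a constant $c\ge0$, the index of $\int_a^b((f')^2-c^2f^2)\,ds$ on $H^1_0(a,b)$ is the number of positive integers below $(b-a)c/\pi$. Hence the index $d_i$ of the summand on $(s_{i-1},s_i)$ satisfies
\[
\theta^{-k/2}(s_i-s_{i-1})\,\kappa(s_i)-\pi\ \le\ \pi d_i\ \le\ \theta^{k/2}(s_i-s_{i-1})\,\kappa(s_{i-1}).
\]
The Riemann sums $S:=\sum_{i=1}^L(s_i-s_{i-1})\kappa(s_i)$ and $S':=\sum_{i=1}^L(s_i-s_{i-1})\kappa(s_{i-1})$ enclose $\int_{s_0}^\infty\kappa\,ds=F+O(1)$. Shifting the summation variable gives $S'=\theta S+O(1)$. Therefore
\[
\theta^{-1-k/2}F-O(|\log\eps|)\ \le\ \pi\,\cN(A_1,-\eps)\ \le\ \theta^{1+k/2}F+O(|\log\eps|).
\]
Divide by $F$, let $\eps\to0$, and then let $\theta\to1$.
\end{proof}

\subsection{An inequality on the ball}
Write $\av{v}$ for the mean of a function $v$ over $\B$, and $\av{v}_\partial$ for its mean over $\partial\B$. For $n=1$ the set $\partial\B=\{\pm1\}$ carries the counting measure, so that $|\partial\B|=n|\B|$ in every dimension.

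\begin{lemma}\label{lem-ball}
For all $v\in H^1(\B)$ one has $\av{v^2}_\partial\le\av{v}^2+C\av{v^2}^{1/2}\av{|\nabla v|^2}^{1/2}$.
\end{lemma}

\begin{proof}
The divergence theorem for the vector field $t\mapsto v(t)^2\,t$ gives
\[
\av{v^2}_\partial=\av{v^2}+\tfrac2n\av{v\,t\cdot\nabla v}
=\av{v}^2+\big\langle v\,\big(v-\av{v}+\tfrac2n\,t\cdot\nabla v\big)\big\rangle .
\]
Now use the Cauchy--Schwarz inequality and Poincar\'e's inequality $\av{(v-\av{v})^2}\le C\av{|\nabla v|^2}$.
\end{proof}

\section{\bf Proof of Proposition \ref{prop-main}}\label{sec-main}

Fix $\theta>1$. Since $\theta$ is arbitrary, it is enough to prove \eqref{eq-M}--\eqref{eq-P} with $\theta^3$ in place of $\theta$. Constants may depend on $\theta$.

\subsection{Change of variables}
The $C^1$ map $x'\mapsto x'/\mu(x')$ has derivative $m^{-1}\mathrm{Id}$ at the origin. Let $\psi$ be its local inverse there, and put
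\[
X(s,t):=\big(s,\psi(s^pt)\big).
\]
By Assumption~\ref{ass}, for small $\delta>0$ the map $X$ is a $C^1$ diffeomorphism which takes $(0,\delta)\times\B$ and $(0,\delta)\times\partial\B$ onto
\[
\Lambda:=\Omega\cap(-\delta,\delta)^N\qquad\text{and}\qquad\Gamma:=\big(\partial\Omega\cap(-\delta,\delta)^N\big)\setminus\{0\},
\]
respectively. Moreover, $\Omega\cap\partial\Lambda$ lies in the hyperplane $x_1=\delta$.

Since $p>1$, the Jacobian matrix of $X$ equals
\[
\big(\mathrm{Id}+o(1)\big)\operatorname{diag}(1,ms^p,\dots,ms^p)\qquad\text{as }s\to0,\text{ uniformly in }|t|\le1 .
\]
Thus $X$ multiplies volume by $(1+o(1))(ms^p)^n$ and lateral surface measure by $(1+o(1))(ms^p)^{n-1}$. We fix $\delta$ so small that, for all measurable $\varphi\ge0$,
\begin{gather}
\theta^{-1}\int_\Lambda\varphi\,dx\le\int_0^\delta\av{\varphi\circ X}\,d\rho\le\theta\int_\Lambda\varphi\,dx,\label{eq-vol}\\
\theta^{-1}\int_\Gamma\varphi\,d\sigma\le\int_0^\delta V\av{\varphi\circ X}_\partial\,d\rho\le\theta\int_\Gamma\varphi\,d\sigma,\label{eq-surf}
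\end{gather}
where the means are taken in $t$. By the chain rule we may also require that, for $u\in H^1(\Omega)$, the functions $U:=u\circ X$ and $G:=|\nabla u|\circ X$ satisfy
\begin{equation}\label{eq-grad}
(\partial_sU)^2\le\theta G^2,\qquad|\nabla_tU|\le2ms^p\,G.
\end{equation}

Finally, fix a smooth function $\chi:(0,\infty)\to[0,1]$ with $\chi=1$ on $(0,\delta/3)$ and $\chi=0$ on $(2\delta/3,\infty)$. Both $\chi'$ and $(1-\chi^2)V$ are bounded. So every locally $H^1$ function $f$ satisfies, almost everywhere,
\begin{equation}\label{eq-cut}
(\chi f)^2\le f^2,\qquad\big((\chi f)'\big)^2\le\theta(f')^2+Cf^2,\qquad Vf^2\le V(\chi f)^2+Cf^2 .
\end{equation}

\subsection{Extension by constants}
For $f\in\cH$ put $(T_1f)(x):=(\chi f)(x_1)$ on $\Lambda$ and $T_1f:=0$ on $\Omega\setminus\Lambda$. This function vanishes near $\Omega\cap\partial\Lambda$. By \eqref{eq-vol} and \eqref{eq-cut} it belongs to $H^1(\Omega)$, and
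\[
M(T_1f)\le\theta M(f),\qquad D(T_1f)\le\theta D(\chi f)\le\theta^2D(f)+CM(f).
\]
By \eqref{eq-cut} and \eqref{eq-surf},
\[
P(f)\le P(\chi f)+CM(f)\le\theta P(T_1f)+CM(f).
\]
This proves \eqref{eq-M}--\eqref{eq-P} for $T_1$.

\subsection{Averaging}
For $u\in H^1(\Omega)$, with $U$ and $G$ as above, put
\[
f(s):=\av{U(s,\cdot)}\quad\text{for }0<s<\delta,\qquad T_2u:=\chi f\quad\text{(extended by zero)}.
\]
For each $r\in(0,\delta)$ the function $U$ is in $H^1$ of the cylinder $(r,\delta)\times\B$, so it can be approximated there by functions smooth up to the boundary. It follows that $f\in H^1_{\rm loc}(0,\delta)$ with $f'=\av{\partial_sU}$. It also follows that, for almost every $s$, the slice $U(s,\cdot)$ lies in $H^1(\B)$ and its trace is the corresponding slice of the trace of $U$.

Jensen's inequality, \eqref{eq-grad} and \eqref{eq-vol} give
\[
\int_0^\delta f^2\,d\rho\le\int_0^\delta\av{U^2}\,d\rho\le\theta M(u),\qquad
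\int_0^\delta(f')^2\,d\rho\le\theta\int_0^\delta\av{G^2}\,d\rho\le\theta^2D(u).
\]
By \eqref{eq-cut} we conclude that $T_2u\in\cH$, with
\[
M(T_2u)\le\theta M(u),\qquad D(T_2u)\le\theta^3D(u)+CM(u).
\]

For the boundary term, apply Lemma~\ref{lem-ball} to $U(s,\cdot)$ and multiply by $V(s)$. In the error term, the singular factor $V=n/(ms^p)$ is cancelled by the factor $ms^p$ in \eqref{eq-grad}. Hence
\[
V\av{U^2}_\partial\le Vf^2+C\av{U^2}^{1/2}\av{G^2}^{1/2}
\]
with $C$ independent of $s$. Integrate against $d\rho$. Then \eqref{eq-surf}, the Cauchy--Schwarz inequality, \eqref{eq-vol} and \eqref{eq-cut} yield
\[
\int_\Gamma u^2\,d\sigma\le\theta\int_0^\delta Vf^2\,d\rho+C\sqrt{M(u)D(u)}
\le\theta P(T_2u)+CM(u)+C\sqrt{M(u)D(u)} .
\]
Adding \eqref{eq-lip} gives \eqref{eq-P} for $T_2$. The proof of Proposition~\ref{prop-main} is complete.\qed

\begin{rem}
The cross-section need not be round. Suppose that $\Omega$ is Lipschitz away from the origin and is given near it by $x_1>0$, $x'\in x_1^p\,\omega$, where $\omega\subset\R^n$ is a bounded Lipschitz domain, as in \cite{PSV}. Take the means over $\omega$ and $\partial\omega$. The trace embedding $W^{1,1}(\omega)\to L^1(\partial\omega)$ and Poincar\'e's inequality give
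\[
\av{v^2}_\partial-\av{v}^2\le C\big\|v^2-\av{v}^2\big\|_{W^{1,1}(\omega)}\le C\|v\|_{L^2(\omega)}\|\nabla v\|_{L^2(\omega)},
\]
which replaces Lemma~\ref{lem-ball}. With $X(s,t)=(s,s^pt)$ and $d\rho=|\omega|s^k\,ds$, the same proof gives Theorems~\ref{thm1} and~\ref{thm2} with $m:=n|\omega|/|\partial\omega|$.
\end{rem}

\end{document}
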